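\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\begin{document}

\begin{center}
{\large On the Critical Torsion Mass and Giant Vortices\\ in Superconductors and Superfluids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Landau-Ginzburg theory with covariant derivative $\nabla-ieA-ifQ$ is studied for a propagating torsion vector $Q$ of mass $m$. We prove that torsion changes the ground state energy of a type I superconductor in some applied field if and only if $m$ lies below a critical mass. This mass is positive for every $f\neq0$ and is computed at weak coupling. Below it a mixed phase opens. For light torsion we obtain the magnetization curve and two-term expansions of both critical fields, with sharp constants. Flux is shown to enter in round giant vortices whose winding number grows like $(m^2\log(1/m))^{-2/3}$. The lower bounds hold for all periodic configurations, with no symmetry ansatz and no London approximation. As an application we find the ground state energy and the critical rotation of a neutral superfluid.
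\end{abstract}

\begin{center}
\underline{PACS:} 11.15.Ex, 74.20.De, 04.50.-h
\end{center}
\newpage

Building on an analogy of D'Auria and Regge \cite{DR} between flux tubes and gravitational instantons, Garcia de Andrade \cite{GA1,GA2} added a torsion vector $Q$ to the covariant derivative of the Landau-Ginzburg theory. He argued that torsion modifies the Meissner effect and changes the ground state. The vacuum shift found there does not settle the matter, because it is computed at fixed phase, and a prescribed $Q=\nabla\psi$ disappears under $\phi\to e^{if\psi}\phi$. One has to give torsion its own energy and compare all competing states. Several related models have been studied since. Arias and Schaposnik \cite{AS} computed vortices coupled to a hidden massive vector. Alford and Good \cite{AG} found, by numerical comparison of axially symmetric tubes, that a second condensate can favour multiply quantized vortices, and Haber and Schmitt \cite{HS} examined the critical fields of that system. Recent work treats vortices with long-range repulsion and short-range attraction \cite{AI} and gives a rigorous analysis of giant vortices without torsion \cite{ASch}. We know of no earlier proof that a massive vector creates a mixed phase in a type I superconductor. In what follows we find when this happens, determine the critical fields and the vortices, and finally apply the method to superfluids.

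Let us consider a bulk sample whose fields do not vary along the applied field $H\ge0$. We take the coupling $D=\nabla-ieA-ifQ$ of \cite{GA1} as given and add the Proca energy customary for propagating torsion \cite{CF,Sh}. In units where the vacuum value of $|\phi|$ and the thermodynamic critical field are both $1$, the energy per unit volume is
\begin{equation}
\F=\tfrac12\av{|D\phi|^2+w^2+B^2+\Omega^2+m^2|Q|^2}.
\label{F}
\end{equation}
Here $e,f,m>0$, $\rho=|\phi|$, $w=1-\rho^2$, $B=\curl A$ and $\Omega=\curl Q$. A configuration consists of a locally Lipschitz $\phi$ and of $A,Q\in H^1_{\rm loc}(\mathbb R^2)$ such that $\rho$, ${\rm Im}(\bar\phi D\phi)$, $B$ and $Q$ are periodic for some lattice. Brackets denote the cell average. We require $\rho\le1$, since truncating $\rho$ at $1$ lowers the energy. We write $\chi$ for the indicator function of the normal region $\{\rho<1/2\}$. The ground state energy is
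\begin{equation}
\G(H)=\inf\,(\F-H\av B),
\end{equation}
where the infimum runs over all lattices and all configurations. Without torsion the material is of type I when $e>2$.

The Meissner state $\phi=1$, $A=Q=0$ has energy $0$. The normal state $\phi=0$, $Q=0$, $B=H$ has energy $(1-H^2)/2$. Since $\G$ is concave, nonpositive and zero at $H=0$, the Meissner state is a ground state exactly on an interval $[0,H_{c1}]$. The excess over the normal state is
\begin{equation}
\N=\tfrac12\av{|D\phi|^2+w^2-1+(B-H)^2+\Omega^2+m^2|Q|^2}.
\label{N}
\end{equation}
For $\lambda>1$ no term of $\N$ increases when the fields are replaced by $\phi(x/\lambda)$, $A(x/\lambda)/\lambda$, $Q(x/\lambda)/\lambda$ and $H$ by $H/\lambda^2$. So the normal state is a ground state exactly on an interval $[H_{c2},\infty)$. It follows that $H_{c1}=H_{c2}=1$ if $\G(1)=0$, and that $H_{c1}<1<H_{c2}$ if $\G(1)<0$.

The results involve the tension $\sigma(p)>0$ of the ordinary normal-superconducting wall for a condensate of charge $p>2$, which is given by (\ref{sigma}) below. The first result is the criterion.

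\medskip\noindent
(I) {\it Let $e>2$. There is a mass $m_c$, with $0<m_c\le2f/\sqrt{e^2-4}$, such that $H_{c1}<1<H_{c2}$ for $m<m_c$ and $H_{c1}=H_{c2}=1$ for $m\ge m_c$. As $f\to0$,}
\begin{equation}
m_c=\frac{f^2}{4e^2\sigma(e)}\,\bigl(1+O(f^2)\bigr).
\label{mc}
\end{equation}

For the other results we fix $e,f$ with $q=\sqrt{e^2+f^2}>2$, write $\sigma=\sigma(q)$ and let $m\to0$. This covers every type I material and every $f>0$. Put
\begin{equation}
\epsilon=\frac{fm}{q},\quad \ell=\frac13\log\frac1m,\quad \eta=\frac{\log\ell}{\ell},\quad
R=\Bigl(\frac{4\sigma}{\epsilon^2\ell}\Bigr)^{1/3},\quad \Lambda=\frac{3\sigma}{R}.
\label{scales}
\end{equation}

\noindent
(II) {\it Fix $H$ with $e/q<H<q/e$ and let $\theta=e(qH-e)/f^2\in(0,1)$. Then}
\begin{gather}
\G(H)=-\frac{(qH-e)^2}{2f^2}+j\,(\sigma\epsilon)^{2/3},\label{mixed}\\
2^{1/3}\theta(1-\theta)-o(1)\le j\le\tfrac12\bigl(3\theta(1-\theta)\bigr)^{2/3}+o(1).\label{j}
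\end{gather}
{\it Every configuration with energy within $O(m^{2/3})$ of $\G(H)$ satisfies, with root mean square errors $O(m^{1/3})$,}
\begin{equation}
\av\chi=\theta,\qquad B=\frac{e^2\chi+f^2\theta}{eq},\qquad \Omega=\frac fq(\chi-\theta).
\label{fields}
\end{equation}

\noindent
(III) {\it The critical fields are}
\begin{equation}
H_{c1}=\frac eq\bigl[1+\Lambda+O(\eta\Lambda)\bigr],\qquad
H_{c2}=\frac qe\bigl[1-\Lambda+O(\eta\Lambda)\bigr].
\label{Hc}
\end{equation}

\noindent
(IV) {\it Take any family of configurations with $\av B>0$ whose energy per unit flux is nearly minimal, $\F/\av B\le H_{c1}+o(\Lambda)$. Pick a disc of radius $\ell R$ at random, the probability density of its centre being proportional to the normal area that the disc contains. With probability tending to one, the normal region in it differs from a single disc of radius $R$ by an area $o(R^2)$, and $\phi$ is nonzero on its boundary, with winding number}
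\begin{equation}
N=(1+o(1))\,\frac q2\left(\frac{12\sigma q^2}{f^2m^2\log(1/m)}\right)^{2/3}.
\label{winding}
\end{equation}

The proofs begin with the wall without torsion. Fix a charge $p>2$. The letters $c,C$ denote positive constants which for now depend only on $p$. Chapman, Howison, McLeod and Ockendon \cite{CHMO} proved, in other units, that the system
\begin{equation}
\rho''=V^2\rho-2w\rho,\qquad V'=-pb,\qquad b'=-p\rho^2V
\label{wall}
\end{equation}
has a solution on the line, unique up to translation, with $0<\rho<1$ increasing, $V>0$ decreasing, $(\rho,b)\to(0,1)$ at $-\infty$ and $(\rho,V)\to(1,0)$ at $+\infty$. It has the first integral
\begin{equation}
\rho'^2-\rho^2V^2=w^2-b^2 .
\label{first}
\end{equation}
Equations (\ref{wall}) and (\ref{first}) give
\[
(w-b)'=-2\rho\,\frac{w+b}{\rho'+\rho V}\,(w-b)+(p-2)\rho^2V .
\]
Thus $w-b$ is strictly increasing wherever it is nonpositive. As it tends to $0$ at $-\infty$, it is positive everywhere, and so $\rho'>\rho V$. We may therefore use $\rho$ as a coordinate and write
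\[
b=\beta(\rho),\qquad \rho V/\rho'=\tau(\rho)\in(0,1),\qquad d\beta/d\rho=-p\rho\tau ,
\]
with $\beta(0)=1$ and $\beta(1)=0$. In particular $1-\beta\le p\rho^2/2$. We claim that
\begin{equation}
cP\le w^2-\beta^2\le CP,\qquad P=\rho^2w^2 .
\label{P}
\end{equation}
The upper bound follows from $w^2-\beta^2\le\min(w^2,p\rho^2)$. For the lower bound only the two ends need attention. At $-\infty$ we have $V\to\infty$ and $1-\tau^2=(w^2-b^2)/\rho'^2\le p/V^2$. Hence $\tau\to1$ and $(w-\beta)/\rho^2\to p/2-1>0$. For the other end, (\ref{wall}) shows that $V^2-b^2$ and $b^2-\rho^2V^2$ decrease to zero. So $\rho V<b<V$, and $\rho'<w$ by (\ref{first}). Then $(\log(b/w))'<2\rho-p\rho^2$, so that $b/w$ decreases once $\rho>2/p$ and stays away from $1$. This proves (\ref{P}).

Since $\rho'>\rho V$ on the left and $\rho'\ge cw$ on the right, the wall approaches its limits exponentially. An integration by parts gives $\int\rho^2V^2=\int b(1-b)$, so by (\ref{first}) its tension is
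\begin{equation}
\sigma(p)=\int\Bigl[\tfrac12(\rho'^2+\rho^2V^2+w^2+b^2)-b\Bigr]dx=\int(w^2-b^2)\,dx .
\label{sigma}
\end{equation}
Define $u(\rho)$ by $u(\rho(x))=\sigma^{-1}\int_x^\infty(w^2-b^2)$. It decreases from $1$ to $0$, and
\begin{equation}
\sigma\,|du/d\rho|=\sqrt{(1-\tau^2)(w^2-\beta^2)}\le C\rho w .
\label{du}
\end{equation}
Treating $\rho<1/2$ and $\rho\ge1/2$ separately, we obtain
\begin{equation}
|u-\chi|+(\beta-\chi)^2+\chi(1-\beta)+u\rho^2\le CP,\qquad w^2\le C(u+P).
\label{point}
\end{equation}

We now use the wall to bound the energy of an arbitrary planar configuration. From here on $\beta,\tau,u$ are evaluated at its modulus $\rho$. Write $D=\nabla-ipZ$, $b=\curl Z$ and
\[
S=\tfrac12\av{|D\phi|^2+w^2+b^2}-\av b .
\]
Where $\rho>0$, the field $V=\nabla\arg\phi-pZ$ is periodic, with $\curl V=-pb$ and $|D\phi|^2=|\nabla\rho|^2+\rho^2|V|^2$. If $\xi(0)=0$ and $|\xi'(\rho)|\le C\rho$, then
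\begin{equation}
p\av{b\,\xi(\rho)}=\av{\xi'(\rho)\,\nabla\rho\times V}.
\label{flux}
\end{equation}
Indeed, this is the identity $\av{\curl(\xi V)}=0$ when $\xi$ vanishes near $0$. The general case follows by using $\xi(\max(\rho,s))-\xi(s)$ and letting $s\to0$. The choice $\xi=1-\beta$ gives $\av{b(1-\beta)}\le\frac12\av{\tau^2|\nabla\rho|^2+\rho^2|V|^2}$, and therefore
\begin{equation}
S\ge W+\tfrac12\av{(b-\beta)^2},\qquad
W=\tfrac12\av{(1-\tau^2)|\nabla\rho|^2+w^2-\beta^2}.
\label{cal}
\end{equation}
By (\ref{du}) and (\ref{P}),
\begin{equation}
W\ge\sigma\av{|\nabla u|},\qquad W\ge c\av P .
\label{W}
\end{equation}
The choice $\xi=\rho^2$ shows that (\ref{cal}) also holds with $w$ and $2/p$ in place of $\beta$ and $\tau$. Together with $S=\frac12\av{|D\phi|^2+(b-w)^2}-\av{b\rho^2}$, the same choice gives
\begin{equation}
p\,|\av{b\rho^2}|\le\av{|D\phi|^2}\le CS .
\label{kin}
\end{equation}
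Now $b-u=b\rho^2+(b-u)w-u\rho^2$. So (\ref{point}), (\ref{cal})--(\ref{kin}) and the Schwarz inequality yield
\begin{equation}
\av{(b-u)^2}+\av{(b-\chi)^2}\le CS,\qquad
|\av b-\av u|\le CS+C\sqrt{S\av u}.
\label{bu}
\end{equation}

One more consequence is needed. The operator $\Pi_\mu=\mu^2(-\Delta+\mu^2)^{-1}$ is convolution with a radial probability density $k_\mu$. Its marginal is $\frac\mu2e^{-\mu|s|}$, so $\int k_\mu(y)|y\cdot a|\,dy=|a|/\mu$ for every vector $a$. At any two points,
\[
(\beta_1-\beta_2)^2\le|u_1-u_2|+C(P_1+P_2).
\]
If $\chi_1=\chi_2$ this follows from the bound on $(\beta-\chi)^2$ in (\ref{point}). Otherwise the left side is at most $1=|\chi_1-\chi_2|$ and we use the bound on $|u-\chi|$. Since $\av{|u(\cdot+y)-u|}\le\av{|y\cdot\nabla u|}$, we find for every $\mu>0$
\begin{equation}
\av{\beta(1-\Pi_\mu)\beta}=\tfrac12\int k_\mu(y)\av{(\beta(\cdot+y)-\beta)^2}\,dy
\le\Bigl(\frac1{2\mu\sigma}+C\Bigr)W .
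\label{nonlocal}
\end{equation}

Upper bounds will come from a truncated wall $(\rho_T,V_T)$, with $b_T=-V_T'/p$. We cut off the exponential tails smoothly, so that $\rho_T=0$, $b_T=1$ for $x\le-T$ and $\rho_T=1$, $V_T=0$ for $x\ge T$. This changes the energy, and $b'$ in $L^1$, by $O(e^{-cT})$. To specify a trial state it is enough to give $\rho,V,b$ with $\curl V=-pb$ where $\rho>0$. One chooses $Z$ with curl $b$ and integrates $V+pZ$ to get the phase. This is possible when the circulation around each hole of $\{\rho>0\}$ lies in $2\pi\mathbb Z$. In particular there is no condition for \emph{slab states}, in which the truncated wall alternates periodically with its mirror image.

We can now prove (I). Put $\gamma=f^2/e^2$ and $M=em/q=m/\sqrt{1+\gamma}$. Take $p=e$, so that $b=B+\sqrt\gamma\,\Omega$. At $H=1$,
\begin{equation}
\F-\av B=S-\sqrt\gamma\av{b\Omega}+\tfrac12\av{(1+\gamma)\Omega^2+m^2|Q|^2}.
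\label{atone}
\end{equation}
We insert (\ref{cal}) and drop the square $\frac12(b-\beta-\sqrt\gamma\,\Omega)^2$. What remains is $W+\av{\frac12\Omega^2+\frac12m^2|Q|^2-\sqrt\gamma\,\beta\Omega}$. Minimizing over each Fourier mode of $Q$ gives
\begin{equation}
\F-\av B\ge W-\frac\gamma2\av{\beta(1-\Pi_m)\beta}
\ge\Bigl(1-\frac\gamma{4m\sigma}-C\gamma\Bigr)W .
\label{lowone}
\end{equation}
The first inequality also holds with $w$ and $2/e$ in place of $\beta$ and $\tau$. Since $\av{w(1-\Pi_m)w}\le4m^{-2}\av{|\nabla\rho|^2}$, it shows that $\G(1)=0$ whenever $m^2\ge4f^2/(e^2-4)$.

On the other hand, the exact minimum of (\ref{atone}) over $Q$, at fixed $\phi$ and $Z$, is $S-\frac{\gamma}{2(1+\gamma)}\av{b(1-\Pi_M)b}$. We evaluate it on slab states and let first the widths and then $T$ tend to infinity. The energy per unit length of wall tends to
\begin{equation}
\sigma-\frac{\gamma}{4M(1+\gamma)}\iint b'(x)b'(y)e^{-M|x-y|}dx\,dy
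\le\sigma-\frac{\gamma}{4m\sqrt{1+\gamma}}+C\gamma ,
\label{upone}
\end{equation}
where we used $e^{-s}\ge1-s$ and the fact that $-b'$ is a probability density with finite first moment. Hence $\G(1)<0$ for small $m$. The energy of each configuration is continuous and nondecreasing in $m$, so the masses with $\G(1)<0$ form an interval $(0,m_c)$. By (\ref{upone}) and (\ref{lowone}),
\[
\frac{\gamma}{4\sqrt{1+\gamma}\,(\sigma+C\gamma)}\le m_c\le\frac{\gamma}{4\sigma(1-C\gamma)},
\]
the upper bound holding when $C\gamma<1$. The constants depend only on $e$, and (I) follows. The transition occurs, to leading order, when torsion cancels the tension of the wall.

Let us turn to light torsion. From now on $p=q$, and constants may depend on $e$ and $f$ but not on $m$. Now $b=(eB+f\Omega)/q$, and the orthogonal combination is
\[
z=(e\Omega-fB)/q=(q\Omega-fb)/e .
\]
As $\av\Omega=0$, we have $\av B=q\av b/e$ and $\av z=-f\av b/e$. For any $H$ define $\theta$ by $qH/e=1+\gamma\theta$. Then
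\begin{equation}
\F-H\av B+\frac\gamma2\theta^2
=S+\frac\gamma2(\av b-\theta)^2+\tfrac12\av{(z-\av z)^2+m^2|Q|^2}.
\label{split}
\end{equation}
The minimum of the right side over $Q$, at fixed $\phi$ and $Z$, is again found mode by mode. It equals
\begin{equation}
I=S+\Y_M[b-\theta],\qquad
\Y_\mu[g]=\frac{\epsilon^2}{2}\av{g\,(-\Delta+\mu^2)^{-1}g}.
\label{I}
\end{equation}
Thus torsion acts exactly as a Yukawa repulsion of the flux. Inserting (\ref{cal}), minimizing over $b$ and using $M^2+\epsilon^2=m^2$, we get
\begin{equation}
I\ge W+\Y_m[\beta-\theta].
\label{OK}
\end{equation}

To prove (II), take slab states of large period $L$, with $T=L^{1/4}$ and widths chosen so that $\av b=\theta$. Up to $O(T)$, the primitive of $b-\theta$ is a sawtooth of height $\theta(1-\theta)L$. Since $\Y_M\le\Y_0$ on functions of mean zero,
\[
I\le(1+o(1))\Bigl[\frac{2\sigma}{L}+\frac{\epsilon^2\theta^2(1-\theta)^2L^2}{24}\Bigr].
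\]
The best $L$ gives the upper bound in (\ref{j}). Conversely, suppose that (\ref{split}) is $O(m^{2/3})$. Each term on its right is nonnegative, so by (\ref{bu}) we have $b=\chi$, $\av b=\theta$ and $z=-f\theta/e$, with root mean square errors $O(m^{1/3})$. This is (\ref{fields}). It also gives $\av{(\beta-\theta)^2}=\theta(1-\theta)+o(1)$. For $\mu\ge m$ we split $1=(1-\Pi_\mu)+\Pi_\mu$ and use (\ref{nonlocal}) to obtain
\[
\av{(\beta-\theta)^2}\le\Bigl(\frac1{2\mu\sigma}+C\Bigr)W+\frac{2\mu^2}{\epsilon^2}\,\Y_m[\beta-\theta].
\]
For $\mu^3=\epsilon^2/4\sigma$ both coefficients are $(1+o(1))(2\sigma^2\epsilon^2)^{-1/3}$. With (\ref{OK}) this gives the lower bound in (\ref{j}) and proves (II).

By (\ref{fields}) the limiting magnetization curve is the straight line $\av B=q(qH-e)/f^2$. In the superconducting domains neither $B$ nor $\Omega$ is expelled, but $eB+f\Omega$ is. So the proportionality between the Maxwell field and the curl of torsion proposed in \cite{GA1} is realized in the mixed phase.

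The critical fields require a sharper inequality, which must remain useful when one phase is arbitrarily dilute. Let $v$ be periodic and Lipschitz with $0\le v\le1$. Suppose that a periodic function $g$ and a number $\Sigma$ satisfy
\begin{equation}
\sigma\av{|\nabla v|}\le\Sigma,\qquad \av{v(1-v)}+\av{(g-v)^2}\le C\Sigma .
\label{hyp}
\end{equation}
By (\ref{point}), (\ref{W}) and (\ref{bu}), this holds for $(v,g,\Sigma)=(u,b,S)$ and for $(1-u,1-\beta,W)$. Let $U_y$ be the disc with centre $y$ and radius $L=\ell R$, and put
\[
t(y)=\frac1{\pi R^2}\int_{U_y}v^2,\qquad
d(y)=\frac1{2\pi R}\Bigl(\int_{U_y}|\nabla v|+\int_{\partial U_y}v\Bigr)-\sqrt{t(y)} .
\]
The sharp Sobolev inequality says that the total variation of a function in the plane is at least $2\sqrt\pi$ times its $L^2$ norm. Applied to $v1_{U_y}$ it gives $d\ge0$. Averaging over $y$, we have $\av t=\ell^2\av{v^2}$ and
\begin{equation}
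\sigma\av{|\nabla v|}=\frac{2\Lambda}{3\ell^2}\av{\sqrt t+d}-\frac{2\Lambda}{3\ell}\av v .
\label{per}
\end{equation}
Next take $\mu=\ell m$. The form $\Y_\mu$ is positive and $\Y_\mu[h]\le\av{h^2}/2\ell^2$, so
\begin{equation}
\Y_m[g]\ge\Y_\mu[g]\ge(1-\ell^{-1})\Y_\mu[v]-\ell\,\Y_\mu[g-v]
\ge(1-\ell^{-1})\Y_\mu[v]-C\Sigma/\ell .
\label{replace}
\end{equation}
The kernel $K_0(\mu|x|)/2\pi$ of $(-\Delta+\mu^2)^{-1}$ is positive. For $|x|\le2L$ it is at least $(1-C\eta)\ell/2\pi$, because $\log(1/mR)=\ell+O(\log\ell)$. Moreover
\[
(\pi R^2)^2\av{t^2}\le\Bigl\langle\Bigl(\int_{U_y}v\Bigr)^2\Bigr\rangle
\le\pi L^2\int_{|x|<2L}\av{v\,v(\cdot+x)}\,dx .
\]
Since $\epsilon^2\ell R^2/4=\Lambda/3$, it follows that
\begin{equation}
\Y_\mu[v]\ge(1-C\eta)\frac{\Lambda}{3\ell^2}\av{t^2}.
\label{yuk}
\end{equation}
Finally, $\av{v^2}\ge\av v-C\Sigma$ and
\[
2\sqrt t+t^2-3t=(t+2\sqrt t)(\sqrt t-1)^2 .
\]
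Combining these facts with (\ref{per})--(\ref{yuk}), and using $\Lambda=o(\eta)$, we arrive at
\begin{equation}
(1+C\eta)\bigl(\Sigma+\Y_m[g]\bigr)\ge(1-\ell^{-1})\Lambda\av v
+\frac{\Lambda}{3\ell^2}\av{t(\sqrt t-1)^2+d}.
\label{drop}
\end{equation}

For the lower critical field write $J=S+\Y_M[b]$. By (\ref{I}), the minimum of $\F-H\av B$ over $Q$ is
\begin{equation}
J-(qH/e-1)\av b .
\label{J}
\end{equation}
As $M\le m$, inequality (\ref{drop}) for $(u,b,S)$ gives $\av u\le(1+C\eta)J/\Lambda$. By (\ref{bu}) and $\sqrt\Lambda=o(\eta)$, the same bound holds for $\av b$. Hence (\ref{J}) is nonnegative for every configuration when $qH/e-1=(1-C\eta)\Lambda$. This bounds $H_{c1}$ from below.

For the upper critical field put $\alpha=f^2/q^2$ and $\delta=1-eH/q=\alpha(1-\theta)$. The minimum of $\N$ over $Q$ is $I-\delta^2/2\alpha$. Expanding (\ref{OK}) with $\beta-\theta=(1-\theta)-(1-\beta)$ gives
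\begin{equation}
\N\ge W+\Y_m[1-\beta]-\delta\av{1-\beta}.
\label{Nlow}
\end{equation}
By (\ref{point}), $\av{1-\beta}\le\av{1-u}+CW$. So (\ref{drop}) for $(1-u,1-\beta,W)$ shows that $\N\ge0$ for every configuration when $\delta=(1-C\eta)\Lambda$. This bounds $H_{c2}$ from above.

The opposite bounds come from one disc in each square cell of side $1/m$. Let $T=R^{1/4}$. For a normal disc we set, in polar coordinates and for $|r-R|<T$,
\[
\rho=\rho_T(r-R),\qquad V=\frac Rr V_T(r-R)\,\hat\varphi,\qquad b=\frac Rr\,b_T(r-R).
\]
Inside this ring $\phi=0$ and $b=1$. Outside it $\rho=1$, $V=0$ and $b=0$. The integral of $b$ over a cell is $\pi R^2+O(RT)$, and changing the radius by $O(1/R)$ makes it a multiple of $2\pi/q$, as required. Since $R/r=1+O(T/R)$ in the ring, $m^{-2}S=2\pi R\sigma+O(T^2)$. The periodic Green function of $-\Delta$ is $\frac1{2\pi}\log(1/m|x|)+O(1)$ for $|x|\le1/2m$, so
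\begin{equation}
m^{-2}\,\Y_0[b-\av b]=\frac{\epsilon^2}{4\pi}(\pi R^2)^2\log\frac1{mR}+O(m^2R^4)
=\pi R\sigma\,(1+O(\eta)).
\label{self}
\end{equation}
The mean of $b$ adds only $O(m^2R^4)=O(R/\ell)$ to $m^{-2}\Y_M[b]$. As $3\pi R\sigma=\pi R^2\Lambda$, we get $J\le(1+C\eta)\Lambda\av b$. With (\ref{J}) this proves the first formula in (\ref{Hc}).

For a superconducting disc we replace $r-R$ by $R-r$ and reverse the sign of $V$. Inside the ring $\rho=1$, $V=0$ and $b=0$. Outside it $\phi=0$ and $b=1-\delta'$. Given $\Lambda\le\delta\le2\Lambda$, we choose $\delta'$ so that $\av b=1-\delta$. This means
\[
\delta'=\delta-\pi R^2m^2(1+O(T/R)).
\]
With this mean value, $I-\delta^2/2\alpha=S-\delta^2/2+\Y_M[b-\av b]$. The exterior contributes at most $\delta'^2/2$ to $S$. The ring contributes as before, and (\ref{self}) still holds. For the optimal $Q$ we obtain
\[
m^{-2}\N\le3\pi R\sigma(1+C\eta)+\frac{\delta'^2-\delta^2}{2m^2}
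\le\pi R^2\bigl[(1+C'\eta)\Lambda-\delta\bigr].
\]
This is negative when $\delta>(1+C'\eta)\Lambda$, which completes the proof of (III).

The vortices are described by the remainder in (\ref{drop}). Under the hypothesis of (IV), equations (\ref{Hc}) and (\ref{J}) give $J\le(1+o(1))\Lambda\av b$. Then (\ref{bu}) gives $\av b=(1+o(1))\av u$, so that $S\le C\av u/R$. We take $v=u$ in (\ref{drop}) and find
\begin{equation}
\av t=(1+o(1))\,\ell^2\av u,\qquad \av{t(\sqrt t-1)^2+d}=o(\av t).
\label{rem}
\end{equation}
Choose the centre $y$ in the cell with density proportional to $t(y)$. This law differs from the one in (IV) by $o(1)$ in total variation, because $\av{|u^2-\chi|}\le CS=o(\av u)$. By (\ref{rem}), $t\to1$ in probability. For any function $X(y)\ge0$ and any $s>0$,
\[
{\rm Prob}(X>s)\le{\rm Prob}(t>2)+\frac{2\av X}{s\av t}.
\]
So $X\to0$ in probability whenever $\av X=o(\av t)$. This applies to $d$ and to
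\[
X_1=R^{-3/2}\int_{U_y}\bigl[(b-\chi)^2+|u-\chi|\bigr],\qquad
X_2=\int_{\partial U_y}\Bigl[|\nabla u|+|D\phi|^2+\frac uL\Bigr],
\]
since $\av{X_1}\le CR^{-3/2}L^2S\le C\av t/\sqrt R$ and $\av{X_2}\le C(LS+\av u)\le C\av t/\ell$.

Consider then discs for which $t\to1$ and $d,X_1,X_2\to0$. The bound on $X_2$ makes $u$ uniformly small on $\partial U_y$. Hence $\rho>1/2$ there, and $|\oint V|\le C\sqrt L$. The bound on $X_1$ shows that $\int_{U_y}\chi$ and $\int_{U_y}b$ both equal $\pi R^2(1+o(1))$. By Stokes' theorem
\[
2\pi N=\oint_{\partial U_y}V+q\int_{U_y}b=q\pi R^2(1+o(1)),
\]
which is (\ref{winding}). For the shape we use the stability theorem of Fusco, Maggi and Pratelli \cite{FMP}. In the plane it implies that if the total variation of $h$ is $(1+o(1))2\sqrt\pi\|h\|_2$, then $h$ is within $o(\|h\|_2)$ in $L^2$ of a multiple of the indicator of a disc. This applies to $u1_{U_y}$, because $d\to0$ and $t\to1$. By the bound on $X_1$, the function $\chi1_{U_y}$ is within $o(R)$ of the same multiple. Since $\chi1_{U_y}$ is itself the indicator of a set of area $\pi R^2(1+o(1))$, the multiple tends to $1$ and the radius is $R(1+o(1))$. This proves (IV).

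As an application we take a rotating neutral superfluid, with the centrifugal potential compensated. In the rotating frame $D=\nabla-iA_\omega-ifQ$, where $A_\omega$ is prescribed and its curl is a constant $\omega>0$ proportional to the angular velocity. The energy $\F$ is (\ref{F}) without $B^2$, and the normal state has $\F=1/2$. The dilation used after (\ref{N}) shows that the normal state is a ground state exactly for $\omega\ge\omega_c$. Without torsion, the lowest Landau level gives the familiar value $\omega_c=2$.

Now let $f>2$, and put $q=f$ and $\theta=\omega/f$. Then $b=\theta+\Omega$, so $\av b=\theta$, and minimization over $Q$ gives
\[
\F=\theta-\tfrac12\theta^2+S+\Y_0[b-\theta].
\]
The last two terms are $I$ with $M=0$, $\epsilon=m$ and $\alpha=1$. Also $\N=\F-\frac12=I-\delta^2/2$ with $\delta=1-\theta$. The bound (\ref{OK}) is unchanged, its constant mode being $\frac12(\theta-\av\beta)^2$, and so (\ref{Nlow}) holds as well. The slab states and the superconducting discs used above satisfy the constraint $\av b=\theta$. The same proofs therefore give, as $m\to0$,
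\begin{gather}
\inf\F=\frac\omega f-\frac{\omega^2}{2f^2}+j\,(\sigma m)^{2/3}\qquad(0<\omega<f),\\
\omega_c=f\bigl[1-\Lambda+O(\eta\Lambda)\bigr],
\end{gather}
with $j$ as in (\ref{j}). By (\ref{bu}), the normal region of states within $O(m^{2/3})$ of the infimum fills a fraction $\omega/f+o(1)$ of the plane. Thus light torsion separates the rotating fluid into normal and superfluid domains, and raises its critical rotation from $2$ to nearly $f$. The exact value of $j$, the arrangement of the giant vortices, and whether the infimum over lattices is attained are not determined here.

\section*{Acknowledgements}
Several ideas are borrowed. Inequality (\ref{cal}) refines Bogomol'nyi's completion of squares \cite{Bo}, and (\ref{W}) is the Modica-Mortola argument \cite{MM}. Both ideas are used for type I superconductors without torsion in \cite{COS,CGOS}, and the planar interface limit is studied in \cite{CGZ}. Estimate (\ref{nonlocal}) adapts the bound of a nonlocal perimeter by the total variation \cite{Da}. The cancellation of surface tension by a repulsive kernel appears in \cite{MS}. The right side of (\ref{OK}) is a screened Ohta-Kawasaki energy. For such energies the exponent $2/3$ is known from \cite{Ch}, and round droplets with a logarithmic scale like (\ref{scales}) from \cite{Mu,GMS}. The survival of a rotated gauge field in a condensate is familiar from colour superconductivity \cite{ABR}.

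\end{document}
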